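\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{{\cal C}}
\newcommand{\G}{{\cal G}}
\newcommand{\bx}{\hfill$\Box$}

\begin{document}
\parskip 10pt
\parindent 0pt

\begin{center}
{\large\bf Forward Equations that Forget their Initial Data\\ in Finite Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} We show that the solution operator of the forward equation of a diffusion can have rank one. On the torus $\T^d$, $d\ge 2$, we construct equations
\[
dX_t=\sigma(t)\,dB_t+b(t,X_t)\,dt ,
\]
with a smooth divergence free drift, whose solution at the final time is exactly uniformly distributed for every starting point. The matrix $\sigma$ can be smooth, with H\"ormander's condition holding everywhere. It can also be uniformly nondegenerate, with any prescribed modulus of continuity that fails Osgood's condition, and this is sharp. As a consequence we obtain a time homogeneous H\"ormander diffusion on $\T^4$ whose semigroup is not injective and whose generalised eigenfunctions are not complete.

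\section{Introduction}

Our starting point is the representation, due to Rajeev and Thangavelu \cite{RT}, of the solutions of the forward equation
\begin{equation}
\partial_t\psi_t=L^*\psi_t,\qquad \psi_0=\psi ,
\end{equation}
of a possibly degenerate diffusion with smooth coefficients. If $Y_t(\psi)$ is the image of the distribution $\psi$ under the stochastic flow, then $\psi_t=S_t\psi:=EY_t(\psi)$. That paper deals with existence and uniqueness forward in time, but its formula also raises a question in the other direction. The flow consists of diffeomorphisms, so $Y_t$ is invertible, and information about $\psi$ can be lost only in taking the expectation. How much can be lost? For Brownian motion $S_t$ is injective, and nothing is lost. In general, injectivity of $S_t$ is the backward uniqueness property of (1.1).

We prove that everything except the total mass can be lost. Our examples are equations on $\T^d$, $d\ge2$, with additive noise,
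\begin{equation}
dX_t=\sigma(t)\,dB_t+b(t,X_t)\,dt ,
\end{equation}
where $b$ is divergence free and $C^\infty$ on a closed time interval. At the end of this interval $X$ is exactly uniformly distributed, whatever the starting point. Equivalently, at the final time,
\begin{equation}
EY(\psi)=\langle\psi,1\rangle\,dx\quad\mbox{for every distribution }\psi .
\end{equation}
Thus the final position is independent of the initial one, although no two trajectories of the flow ever meet. This happens in each of the following classes.

(A) The matrix $\sigma$ is $C^\infty$, and H\"ormander's condition holds at all times with a single bracket (Theorem 4.2).

(B) The matrix $\sigma$ is uniformly nondegenerate and has modulus of continuity $\omega$, where $\omega$ is any concave modulus with $\int_0^1ds/\omega(s)<\infty$ (Theorem 4.3). In particular $\sigma$ can be H\"older continuous of every order less than one.

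If the integral in (B) diverges, the solution operator is injective (Theorem 2.2). So, for uniformly nondegenerate equations (1.2), a modulus of continuity either guarantees that no information is lost or allows all of it to be lost.

There are also consequences for time homogeneous equations. We obtain a H\"ormander diffusion on $\T^4$ whose transition probabilities, after a fixed time, do not depend on two of the four coordinates of the starting point. No generalised eigenfunction of its generator depends on these two coordinates either (Theorem 4.4). In the setting of \cite{RT} itself, $S_t$ need not be injective on the compactly supported distributions on $\R^3$ (Proposition 4.5).

Backward uniqueness for uniformly parabolic equations with coefficients Lipschitz in time goes back to Lions and Malgrange \cite{LM}; see also Agmon and Nirenberg \cite{AN}. Del Santo and Prizzi \cite{DP} showed that Osgood's condition in time is the exact threshold. The counterexamples below this threshold descend from the work of Pli\'s \cite{P}; see Miller \cite{Mi}, Mandache \cite{Ma} and \cite{DP}. In each of them one writes down a single solution that vanishes in finite time and then fits the coefficients to it, so that nothing is learnt about the other solutions. For degenerate equations of Kolmogorov type, Wang and Zhang \cite{WZ} proved backward uniqueness under structural assumptions on the coefficients. Two recent results on advection and diffusion are also related. Rowan \cite{Ro} obtains superexponential decay of particular solutions. Hess-Childs and Rowan \cite{HR} construct a rough drift that dissipates all initial data in the limit of vanishing diffusivity. We know of no earlier equation with a bounded drift and a bounded, uniformly nondegenerate or hypoelliptic, noise for which (1.3) holds exactly. Nor do we know of an earlier H\"ormander diffusion on a compact manifold whose semigroup is not injective.

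Two ideas are borrowed. From Pli\'s we take the observation that anisotropic damping can amplify an exponentially small coupling between Fourier modes. From Lebeau and Robbiano \cite{LR} we take the alternation of exact control of finitely many modes with free dissipation. The new difficulty is that one drift has to serve for all initial data. It is not enough to work near the final time, since the evolution over a short interval is close to the identity on low frequencies. We therefore extend the time interval alternately to the right and to the left. We do so in such a way that, on the $n$th interval, all matrix entries of the solution operator between frequencies up to $K_n$ are exactly zero, where $K_n\to\infty$. Each extension steers a finite dimensional space of solutions, about which we know only its dimension, a rough bound on its frequency, and the zeros already obtained.

Section 2 contains the notation and the frequency bounds. In Section 3 we prove the exact controllability result on which the construction rests (Proposition 3.2), and use it to move and create zeros (Theorem 3.3). In Section 4 we give a general criterion for (1.3) (Theorem 4.1) and deduce the results stated above.

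\section{Stochastic Flows on the Torus}

Let $\T^d=(\R/2\pi\Z)^d$, with normalised Lebesgue measure $dx$ and $L^2$ norm $\|\cdot\|$. In (1.2), $\sigma$ is a continuous $d\times r$ matrix function on a compact time interval, $B$ is a Brownian motion in $\R^r$, and $b$ is $C^\infty$ in $(t,x)$. We put $a=\frac12\sigma\sigma^t$. Subtracting $\int\sigma\,dB$ turns (1.2) into an ordinary differential equation. Hence the solution $X_{s,t}(x)$, started from $x$ at time $s$, is a diffeomorphism in $x$, and its derivatives in $x$ have deterministic bounds. Following \cite{RT}, define for a distribution $\psi$
\[
\langle Y_{s,t}(\psi),\varphi\rangle=\langle\psi,\varphi\circ X_{s,t}\rangle,\qquad S(t,s)\psi=EY_{s,t}(\psi).
\]
Then $S(t,s)\delta_x$ is the law of $X_{s,t}(x)$, and $S(t,s)S(s,s')=S(t,s')$. By It\^o's formula, $\psi_t=S(t,s)\psi$ solves
\begin{equation}
\partial_t\psi_t=-P(t)\psi_t-{\rm div}(b\,\psi_t),\qquad P(t)=-\sum_{i,j}a_{ij}(t)\,\partial^2_{ij}.
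\end{equation}
Where $a$ is positive definite this equation is uniformly parabolic, so its solution is unique and becomes smooth in $x$ immediately. We write $S_I=S(t,s)$ for $I=[s,t]$.

Let $H$ be the space of real $L^2$ functions of mean zero. Operators on $H$ are extended complex linearly when convenient. If ${\rm div}\,b=0$, the flow preserves $dx$. Then $Y_{s,t}$ is unitary on $H$, and $S(t,s)$ is a strongly continuous family of contractions. In this case the adjoint $S(t,s)^*$ is the solution operator, from time $-t$ to time $-s$, of the equation with coefficients $a(-\,\cdot)$ and $-b(-\,\cdot)$. We call this the {\it reversed} equation.

Let $e_k(x)=e^{ik\cdot x}$. For a finite symmetric set $Z=-Z\subset\Z^d\setminus\{0\}$, let $H_Z\subset H$ be the space of functions with frequencies in $Z$. It has dimension $|Z|$, and $\Pi_Z$ denotes the orthogonal projection on it. We abbreviate these to $H_M$ and $\Pi_M$ when $Z$ is
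\[
\Lambda_M=\{k\in\Z^d:0<|k|\le M\}.
\]
Put $Q_I=\int_Ia(t)\,dt$ and $Q_I[k]=k\cdot Q_Ik$. If $b=0$ on $I$, then $S_I$ is the Fourier multiplier $e^{-Q_I[k]}$.

The {\it frequency} of a smooth nonzero $f\in H$ is $N(f)=\|\nabla f\|/\|f\|\geq 1$. For a subspace $\C$, let $N(\C)$ be the supremum of $N(f)$ over $\C$, with $N(\{0\})=1$. For $\mu\ge2$ we say that $a$ is {\it $\mu$-regular} on $I$ if it is smooth there, its eigenvalues lie in $[\mu^{-1},\mu]$, and $\|a'\|\le\mu$. The letter $c$ denotes positive constants that may change from line to line.

The next proposition is a form of the logarithmic convexity method of \cite{AN}.

\begin{Proposition}
Let $a$ be $\mu$-regular on $I$, let ${\rm div}\,b=0$, and let $f\in H$ be smooth and nonzero.

a) If $b=0$ on $I$, then $N(S_If)\le\mu N(f)$.

b) If $\mu^2\int_I(1+2\|\nabla b\|_\infty)\,dt\le1$, then $S_If\neq0$ and $N(S_If)\le\mu^2N(f)$.

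The same statements hold for $S_I^*$.
\end{Proposition}

{\bf Proof:} a) The mean of $Q_I[k]$ with weights proportional to $|\hat f(k)|^2e^{-2Q_I[k]}$ is at most its mean with weights proportional to $|\hat f(k)|^2$. The first mean is at least $|I|\mu^{-1}N(S_If)^2$, and the second is at most $|I|\mu N(f)^2$.

b) Let $u$ be the solution starting from $f$, and let ${\cal E}=\langle Pu,u\rangle/\|u\|^2$. As long as $u\ne0$ we have $(\log\|u\|)'=-{\cal E}$ and
\[
\|u\|^2{\cal E}'=\langle P'u,u\rangle-2\|(P-{\cal E})u\|^2-2\langle Pu,b\cdot\nabla u\rangle .
\]
Since ${\rm div}\,b=0$, integration by parts gives $|\langle Pu,b\cdot\nabla u\rangle|\le\mu\|\nabla b\|_\infty\|\nabla u\|^2$. Hence ${\cal E}'\le\mu^2(1+2\|\nabla b\|_\infty){\cal E}$, and ${\cal E}$ grows at most by the factor $e$. It follows that $u$ does not vanish and that $N(S_If)^2\le e\mu^2N(f)^2\le\mu^4N(f)^2$.

For $S_I^*$, apply this to the reversed equation. \bx

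By a {\it modulus} we mean a continuous, increasing, concave function $\omega$ on $[0,\infty)$ that vanishes only at $0$. Note that $\omega(s)\ge cs$ for $s\le1$. The following is the periodic counterpart of the uniqueness theorem of \cite{DP}. It is needed only to show that Theorem 4.3 is sharp, and we include a short proof.

\begin{Theorem}
Suppose that $a$ is positive definite on $[0,1]$ and $\|a(t)-a(s)\|\le c\,\omega(|t-s|)$, where $\int_0^1ds/\omega(s)=\infty$. Then $S(1,0)$ is injective on distributions, for every smooth drift $b$.
\end{Theorem}

{\bf Proof:} Suppose that $\psi\ne0$ is real and $S(1,0)\psi=0$. Then $u(t)=S(t,0)\psi$ has mean zero, is smooth for $t>0$, and is nonzero at some $t_0>0$. Let $t^*$ be its first zero after $t_0$. For $t_0\le s\le t<t^*$ put
\[
{\cal E}_s(t)=\langle P(s)u(t),u(t)\rangle/\|u(t)\|^2,\qquad v=(P(s)-{\cal E}_s)u .
\]
Then $\|u\|^2{\cal E}_s'=2\langle v,\partial_tu\rangle$ and $\langle v,u\rangle=0$. For $t-s\le y$, equation (2.1) gives
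\[
\|\partial_tu+v+{\cal E}_su\|\le c\,\omega(y)(\|v\|+{\cal E}_s\|u\|)+c\,{\cal E}_s^{1/2}\|u\| .
\]
So ${\cal E}_s'\le c\,\omega(y)^2{\cal E}_s^2+c\,{\cal E}_s$ when $y$ is small. Also ${\cal E}_t(t)\le(1+c\,\omega(y)){\cal E}_s(t)$. Hence there is a constant $c'$ such that, for small $y$, the bound ${\cal E}_s(s)\le1/y$ implies ${\cal E}_t(t)\le1/(y(1-c'\omega(y)))$ for $t-s\le y$.

Take $y_0$ small and put $y_{i+1}=y_i(1-c'\omega(y_i))$. Then $y_i\to0$, and concavity gives $\int_{y_{i+1}}^{y_i}ds/\omega(s)\le2c'y_i$. Therefore $\sum y_i=\infty$. Finitely many steps of lengths $y_0,y_1,\ldots$ cover $[t_0,t^*)$, so ${\cal E}_t(t)$ is bounded there. Since $(\log\|u\|)'\ge-{\cal E}_t(t)-c$, this contradicts $u(t^*)=0$. \bx

\section{The Induced Flow on Low Frequencies}

In this section $d=2$, all drifts are divergence free, and all constants are absolute unless otherwise indicated. We first need an estimate for exponential polynomials. Although these have about $M^2$ terms, the exponent in the estimate is linear in $M$, and this is essential later.

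\begin{Proposition}
There is a constant $c$ with the following property. Let $M\ge1$ be an integer and $0<\ell\le1/(10M)$. Let $E\subset[0,\ell]^2$ meet every subsquare of side $\ell/(cM^2)$. Suppose that
\[
\phi(\zeta)=\sum_{l\in\Z^2,\ |l_1|,|l_2|\le M}p_l(\zeta)\,e^{l\cdot\zeta},
\]
where the $p_l$ are complex polynomials of degree at most two in each variable. Then every coefficient of every $p_l$ has modulus at most $\ell^{-cM}\sup_E|\phi|$.
\end{Proposition}

{\bf Proof:} Let $\Phi=\sup_{[0,\ell]^2}|\phi|$. We first bound the coefficients by $\ell^{-cM}\Phi$.

Consider one variable. Put $\varrho=\ell/(6M+3)\ge\ell^2$ and $z_l=e^{l\varrho}$ for $|l|\le M$. These points lie in $[1/e,e]$ and are $\varrho/3$ apart. For a polynomial $F(z)=\sum_{i=0}^{6M+2}F_iz^i$ we have
\[
\sum_iF_i\,(i\varrho)^\nu e^{li\varrho}=\varrho^\nu\,(z\partial_z)^\nu F(z_l).
\]
Fix $l$ and $\nu\in\{0,1,2\}$. Take $F=f\prod_{l'\ne l}(z-z_{l'})^3$, with the quadratic polynomial $f$ chosen so that $\varrho^{\nu'}(z\partial_z)^{\nu'}F(z_l)=\delta_{\nu\nu'}$ for $\nu'=0,1,2$. The coefficients of $F$ are at most $\ell^{-cM}$ in modulus. The coefficient of $\zeta^\nu e^{l\zeta}$ in an exponential polynomial $\phi$ of one variable is then $\sum_iF_i\phi(i\varrho)$. Applying this in each variable proves the bound.

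It remains to show that $\Phi\le2\sup_E|\phi|$. By the bound just proved, $|\phi|\le\ell^{-cM}\Phi$ on the complex unit polydisc. So a Taylor polynomial of $\phi$ of degree at most $cM$ approximates $\phi$ to within $\Phi$ on the polydisc of radius $2\ell$. Apply Markov's inequality to this polynomial and Cauchy's inequality to the remainder. This gives $|\nabla\phi|\le cM^2\Phi/\ell$ on $[0,\ell]^2$, and the claim follows from the density of $E$. \bx

We now show that a small drift, acting for a short time, can add any sufficiently small linear correction to the low frequencies of a whole space of solutions. A single drift pulse is a local operator and cannot do this. We therefore use two pulses. The first makes many copies of each mode at high frequencies. The diffusion damps these copies at slightly different rates, and the second pulse recombines them.

\begin{Proposition}
There are constants $c_0\ge2$ and $R_0$ with the following property. Let $R\ge R_0$ and $1\le j,M\le R$ be integers, and put $\theta=R^{-c_0jM}$. Let $a$ be $R$-regular on an interval $I$ of length $2R^{-4}$. Let $\C\subset H$ be a finite dimensional space of smooth functions with $N(\C)\le R$, and let $F:\C\to H_M$ be linear with $\|F\|\le\theta$.

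Then there are a smooth drift $b$, vanishing near the ends of $I$, and a Fourier multiplier $\Theta$ on $H_M$, with symbol of modulus between $1/2$ and $1$, such that
\[
\Pi_MS_If=\Theta(\Pi_Mf+Ff),\qquad f\in\C .
\]
The space-time derivatives of the drift satisfy
\begin{equation}
\|\partial^\gamma b\|_\infty\le C_\gamma/R,\qquad |\gamma|\le j,
\end{equation}
where $C_\gamma$ depends only on $\gamma$.
\end{Proposition}

{\bf Proof:} Put
\[
M'=R^4,\qquad\kappa=R^{-c_2M},\qquad\alpha=\kappa^{j+2},\qquad c_0=12c_2 ,
\]
so that $\theta\le\alpha^4$. The constant $c_2\ge24$ is fixed in Step 4. The constants $c$ and $c_1$ below do not depend on it, and $R_0$ is chosen last. Let
\[
\G=\{q\in R^5\Z^2:0<|q|\le R^{11}\},\qquad g=\alpha\sum_{q\in\G}e_q .
\]
Let ${\cal H}$ be the space of real trigonometric polynomials with frequencies $m-q$, where $m\in\Z^2$, $|m|\le M+M'$ and $q\in\G$. Distinct pairs $(m,q)$ give distinct frequencies, all of length greater than $M+M'$. For a function $h$ put $A_h=\nabla^\perp h\cdot\nabla$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Then $A_{e_q}e_k=-(q\wedge k)e_{k+q}$, with $q\wedge k=q_1k_2-q_2k_1$.

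Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. The {\it pulse} $h$ on $[t',t'+\kappa]$ is the drift $\kappa^{-1}\chi((t-t')/\kappa)\nabla^\perp h$. Divide $I$ into four consecutive intervals:

(i) an interval without drift, of length at least $R^{-4}$;\\
(ii) an interval of length $\kappa$, carrying the pulse $g$;\\
(iii) an interval without drift, of length $R^{-24}$;\\
(iv) an interval of length $\kappa$, carrying a pulse $h\in{\cal H}$ to be chosen.

Denote the four solution operators by $D_0$, $U_g$, $D$ and $U_h$. Put $V_h=U_hDU_g$, so that $S_I=V_hD_0$. The operator $D$ is a multiplier $e^{-Q[k]}$, where the eigenvalues of $Q$ lie in $[R^{-25},R^{-23}]$.

{\it Step 1: the case $h=0$.} The operator $V_0$ commutes with translations by $2\pi R^{-5}\Z^2$. So $V_0e_k$ has its frequencies in $k+R^5\Z^2$, and $\Pi_MV_0\Pi_{M'}$ is diagonal. Hence
\[
\Pi_MV_0\Pi_{M'}D_0=\Theta\,\Pi_M
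\]
for a multiplier $\Theta$. By Duhamel's formula, $\|V_0D_0e_l-e_l\|\le c/R+R^c\alpha$ for $l\in\Lambda_M$. Since $V_0D_0$ is a contraction, the symbol of $\Theta$ has modulus in $[1/2,1]$ when $c_2$ and $R_0$ are large.

{\it Step 2: expansion in $h$.} For a pulse $h$ of degree at most $2R^{11}$, on either of the two pulse intervals, write Duhamel's formula as
\[
U_h=U_0-\tilde A_h+{\cal R}_h .
\]
Here $U_0$ is the solution operator without drift, and $\tilde A_h$ is the time average of $A_h$ multiplied on both sides by such operators. The remainder ${\cal R}_h$ is a double integral. It can be written with the solution operator for the pulse, a contraction, standing either first or last. The remaining factors preserve trigonometric polynomials. Therefore
\begin{align*}
\|\Pi_{M'}{\cal R}_h\|+\|{\cal R}_h\Pi_{M'}\|&\le R^c\|h\|^2,\\
\|\Pi_{M'}(\tilde A_h-A_h)\|+\|(\tilde A_h-A_h)\Pi_{M'}\|&\le R^c\kappa\|h\| ,
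\end{align*}
and $\|\Pi_{M'}A_h\|+\|A_h\Pi_{M'}\|\le R^c\|h\|$. In particular,
\[
U_g\Pi_{M'}=(U_0-A_g)\Pi_{M'}+O(R^c\kappa\alpha).
\]
For $h\in{\cal H}$ we have $\Pi_M\tilde A_hDU_0\Pi_{M'}=0$, because the frequencies of $h$ are longer than $M+M'$. Combining these facts, we get in operator norm
\begin{equation}
\Pi_M(V_h-V_0)\Pi_{M'}=\Pi_MA_hDA_g\Pi_{M'}+O\big(R^c(\kappa\alpha\|h\|+\|h\|^2)\big).
\end{equation}

{\it Step 3: the leading term is onto.} We claim that for every linear map $\tilde F:H_{M'}\to H_M$ there is $h\in{\cal H}$, depending linearly on $\tilde F$, such that
\begin{equation}
\Pi_MA_hDA_g\Pi_{M'}=\tilde F\,\Pi_{M'},\qquad\|h\|\le\alpha^{-1}R^{c_1M}\|\tilde F\| .
\end{equation}
Let $k\in\Lambda_{M'}$, $l\in\Lambda_M$ and $m=l-k$. The coefficient of $e_l$ in $A_hDA_ge_k$ is
\begin{multline*}
\alpha\sum_{q\in\G}\hat h(m-q)\,(q\wedge k)\,(l\wedge(k+q))\,e^{-Q[k+q]}\\
=\alpha\,e^{-Q[l]+2l\cdot Qm}\sum_{q\in\G}\hat h(m-q)\,e^{-Q[q-m]}\;p_l(q)\,e^{-2l\cdot Qq},
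\end{multline*}
where $p_l(q)=(q\wedge(l-m))(l\wedge(q-m))$. The factors $e^{-Q[l]+2l\cdot Qm}$ and $e^{-Q[q-m]}$ lie in $[1/e,e]$. Different values of $m$ involve different coefficients of $h$. So fix $m$, and let $l$ range over those points of $\Lambda_M$ for which $l-m\in\Lambda_{M'}$. We need a right inverse, of norm at most $R^{cM}$, for the matrix with entries $p_l(q)e^{-2l\cdot Qq}$. By duality it suffices to prove that
\begin{equation}
\max_l|\tau_l|\le R^{cM}\max_{q\in\G}\Big|\sum_l\tau_l\,p_l(q)\,e^{-2l\cdot Qq}\Big|
\end{equation}
for all complex numbers $\tau_l$.

Put $\zeta=-2Qq$ and $\ell=R^{-14}$. The preimage of $[0,\ell]^2$ under $q\mapsto\zeta$ lies in the disc $|q|\le R^{11}$. The preimage of a subsquare of side $\ell R^{-3}$ contains a disc of radius $R^6/4$, and hence a point of $\G$. So Proposition 3.1 applies to the sum in (3.4), regarded as a function of $\zeta$. Since $l\ne0$ and $l\neq m$, the polynomial $p_l(q)$ is nonzero, and it has integer coefficients. As $\|Q\|\le1$, one of its coefficients in the variable $\zeta$ has modulus bounded below by an absolute constant. This proves (3.4).

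We obtain a complex solution $h$ of (3.3), because the Hilbert--Schmidt norm of $\tilde F$ is at most $3M\|\tilde F\|$. Its real part is also a solution, because $\tilde F$, $D$ and $A_g$ commute with conjugation.

{\it Step 4: the exact solution.} For $f\in\C$ put $\pi f=\Pi_{M'}D_0f$. The bounds on $a$ give $\|D_0f-\pi f\|\le e^{-R^3}\|f\|$. Jensen's inequality and $N(f)\le R$ give $\|D_0f\|\ge e^{-2/R}\|f\|$. Hence $\|\pi f\|\ge\|f\|/2$.

Let $F':\C\to H_M$ be linear with $\|F'\|\le2\theta$. Define $\tilde F$ to be $F'\pi^{-1}$ on $\pi\C$ and zero on its orthogonal complement, and let $h$ be given by (3.3). Then $\|h\|\le4\alpha^{-1}R^{c_1M}\theta$. By Step 1 and (3.2), we have on $\C$
\[
\Pi_MS_I=\Theta\,\Pi_M+F'+{\cal E}(F'),
\]
where ${\cal E}$ is continuous and
\[
\|{\cal E}(F')\|\le e^{-R^3}+4R^{c+c_1M}\kappa\,\theta+16R^{c+2c_1M}\alpha^2\,\theta .
\]
Fix $c_2$ large, and then $R_0$. Since $j,M\le R$, each of the three terms is at most $\theta/3$. Thus $F'\mapsto\Theta F-{\cal E}(F')$ maps the ball $\|F'\|\le2\theta$ into itself. By Brouwer's theorem it has a fixed point, and the corresponding $h$ gives the required identity.

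Finally $\|g\|$ and $\|h\|$ are at most $R^c\alpha$, and both functions have degree at most $\kappa^{-1}$. So for $|\gamma|\le j$ and $c_2$ large,
\[
\|\partial^\gamma b\|_\infty\le C_\gamma R^c\kappa^{-1-|\gamma|}\alpha\le C_\gamma R^c\kappa\le C_\gamma/R .
\]
\bx

If $\C\perp H_Z$, we call the points of $Z$ {\it zeros} of $\C$. Evolution without drift preserves zeros. We now show that a small drift can move a zero to any site that is more strongly damped. It can also create zeros, if there are enough weakly damped sites.

Let $Z,Z'\subset\Lambda_M$ be symmetric. We call $Z\to Z'$ a {\it move} for the matrix $Q$, with parameters $(M,D,G)$, if one of the following holds.

{\it Transfer.} There is an odd injection $\iota:Z'\to Z$ such that, for each $k\in Z'$, either $\iota(k)=k$ or $Q[\iota(k)]\le Q[k]-G$.

{\it Creation.} There is a symmetric set $W\subset\Lambda_M$ with $|W|\ge|Z'|+D$ such that $Q[w]\le Q[k]-G$ for all $w\in W$ and $k\in Z'\setminus Z$.

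\begin{Theorem}
Let $R,j,M,\theta$ be as in Proposition 3.2. Let $a$ be $\mu$-regular on an interval $I$ with $|I|\ge1/\mu$. Let $Z\to Z'$ be a move for $Q_I$ with parameters $(M,D,G)$, where $e^{-G}\le\theta^3$. Suppose that $\C\subset H$ is a space of smooth functions with
\[
\dim\C\le D,\qquad \mu^3N(\C)\le R,\qquad \C\perp H_Z .
\]
Then there is a smooth drift, vanishing near the ends of $I$ and satisfying (3.1), such that $S_I\C\perp H_{Z'}$. Moreover $N(S_If)$ and $N(S_I^*f)$ are at most $\mu^5N(f)$ for every smooth nonzero $f\in H$.
\end{Theorem}

{\bf Proof:} For $k\in Z'$ let $W_k=\{w\in\Lambda_M:Q_I[w]\le Q_I[k]-G\}$. There is an isometry $J:H_{Z'}\to H_M\cap\C^\perp$ such that, for each $k\in Z'$, either $Je_k=e_k$ or $Je_k$ has its frequencies in $W_k$. For a transfer, take $Je_k=e_{\iota(k)}$. For a creation, take the identity on $H_{Z\cap Z'}$, and on $H_{Z'\setminus Z}$ take any isometry into $H_{W\setminus(Z\cap Z')}\cap\C^\perp$. The last space has dimension at least $|W|-|Z\cap Z'|-D\ge|Z'\setminus Z|$, so this is possible.

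We apply Proposition 3.2 on the first and on the last subinterval of $I$ of length $2R^{-4}$. On the interval $I'$ between them we put $b=0$. By (3.1), Proposition 2.1 b) applies on the two short intervals. Together with Proposition 2.1 a) on $I'$, this gives the frequency bounds. It also shows that the image of $\C$ at the end of $I'$ has frequency at most $\mu^3N(\C)\le R$.

On the first interval, put $\delta=\theta/2$ and take
\[
F=\delta J(1-\delta\,\Pi_{Z'}J)^{-1}\Pi_{Z'}|_\C ,
\]
so that $\|F\|\le\theta$. Let $f\in\C$ and $y=\Pi_Mf+Ff$. Since $J^*\Pi_Mf=0$ and $J^*J=1$, we have $J^*y=\delta\,\Pi_{Z'}y$. That is,
\[
\langle y,Je_k\rangle=\delta\,\langle y,e_k\rangle,\qquad k\in Z'.
\]
If $Je_k=e_k$, this gives $\hat y(k)=0$. Otherwise it gives $|\hat y(k)|\le\delta^{-1}\|\Pi_{W_k}y\|$.

Let $u$ be the solution at the beginning of $I'$, and let $v=S_{I'}u$. Then $\Pi_Mu=\Theta y$, so $|\hat u(k)|\le2\delta^{-1}\|\Pi_{W_k}u\|$ for all $k\in Z'$. On $\Lambda_M$ we have $0\le Q_I[k]-Q_{I'}[k]\le1$. Hence
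\[
|\hat v(k)|\le e^{1-Q_I[k]}\,|\hat u(k)|,\qquad \|\Pi_{W_k}u\|\le e^{Q_I[k]-G}\,\|v\| .
\]
It follows that $|\hat v(k)|\le2\delta^{-1}e^{1-G}\|v\|$ for $k\in Z'$, and so
\[
\|\Pi_{Z'}v\|\le12e\,M\,\theta^2\,\|v\|\le\theta\|v\| .
\]
On the last interval we may therefore apply Proposition 3.2 to the space of all these $v$, with $F=-\Pi_{Z'}$. Since the multiplier obtained is diagonal, $\Pi_{Z'}S_If=0$. \bx

\section{Loss of the Initial Distribution}

We first reduce (1.3) to a condition on the matrix $a$ alone. Until further notice $d=2$.

Let $a$ be continuous on $[-t_\infty,t_\infty]$, and smooth and positive definite in the interior. We call $a$ {\it admissible} if there are times $0=t_0<t_1<\cdots\to t_\infty$, integers $0=K_0<K_1<\cdots$, $r_n\ge1$ and $M_n\ge K_n$, and numbers $\mu_n\ge2$ and $G_n>0$, with the following properties.

(i) The matrix $a$ is $\mu_n$-regular on $[t_{n-1},t_n]$.

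(ii) The interval $[t_{n-1},t_n]$ contains successive nonoverlapping intervals $I_1,\ldots,I_{r_n}$ of length at least $1/\mu_n$. There are sets
\[
Z_0=\Lambda_{K_{n-1}},\quad Z_1,\ \ldots,\quad Z_{r_n}\supset\Lambda_{K_n}
\]
such that $Z_{i-1}\to Z_i$ is a move for $Q_{I_i}$ with parameters $(M_n,|\Lambda_{K_n}|,G_n)$.

(iii) Properties (i) and (ii) also hold for $a(-\,\cdot)$.

(iv) With $\Sigma_n=\sum_{i\le n}r_i\log(\mu_iM_i)$, we have $\inf_nG_n/(nM_n\Sigma_n)>0$.

\begin{Theorem}
Let $a$ be admissible. For every sufficiently large $\lambda$ there is a divergence free $b\in C^\infty([-t_\infty,t_\infty]\times\T^2)$, vanishing to infinite order at $t=\pm t_\infty$, with the following property. If $\frac12\sigma\sigma^t=\lambda a$, then $X_{-t_\infty,t_\infty}(x)$ is uniformly distributed for every $x$, and (1.3) holds.
\end{Theorem}

{\bf Proof:} Replacing $a$ by $\lambda a$ replaces $\mu_n$ and $G_n$ by $\lambda\mu_n$ and $\lambda G_n$. Put
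\[
R_n=\Big\lceil\,\prod_{i\le n}(\lambda\mu_iM_i)^{20r_i}\Big\rceil .
\]
For large $\lambda$ we have $R_n\ge\max(R_0,n,M_n)$ and $\log R_n\le c\,\Sigma_n\log\lambda$. By (iv) we can fix $\lambda$ so large that
\begin{equation}
\lambda G_n\ge3c_0\,nM_n\log R_n\quad\mbox{for all }n\ge1 .
\end{equation}
We define $b$ on $[-t_n,t_n]$ by induction, so that
\begin{equation}
\Pi_{K_n}\,S(t_n,-t_n)\,\Pi_{K_n}=0 .
\end{equation}
For $n=0$ there is nothing to prove, since $\Lambda_0$ is empty.

At step $n$ we use Theorem 3.3, with $R=R_n$, $j=n$ and $M=M_n$, on each of the intervals in (ii), first on the right and then on the left. Outside these intervals we put $b=0$. The condition on $G$ is (4.1). For the condition on the frequency, note that by Theorem 3.3 and Proposition 2.1 a), the part of the time interval added at step $i$ multiplies frequencies by at most $(\lambda\mu_i)^{14r_i}$. This holds both for the equation and for the reversed equation. Every space occurring at step $n$ is an image of a subspace of $H_{K_n}$ under one of these two equations. So it has dimension at most $|\Lambda_{K_n}|$ and frequency at most
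\[
M_n\prod_{i\le n}(\lambda\mu_i)^{14r_i}\le(\lambda\mu_n)^{-3}R_n ,
\]
as required.

Assume (4.2) for $n-1$. The space $S(t_{n-1},-t_{n-1})H_{K_{n-1}}$ is orthogonal to $H_{K_{n-1}}$. Carrying out the moves in (ii) for this space defines $b$ on $[t_{n-1},t_n]$, and gives
\[
\Pi_{K_n}\,S(t_n,-t_{n-1})\,\Pi_{K_{n-1}}=0 .
\]
Taking adjoints, we see that the space $S(t_n,-t_{n-1})^*H_{K_n}$ is orthogonal to $H_{K_{n-1}}$. Carry out the moves in (iii) for this space and the reversed equation. This defines $b$ on $[-t_n,-t_{n-1}]$, in such a way that
\[
S(-t_{n-1},-t_n)^*\,S(t_n,-t_{n-1})^*H_{K_n}\perp H_{K_n}.
\]
This is (4.2).

By (3.1), every derivative of $b$ tends to zero uniformly as $t\to\pm t_\infty$. So $b$ is smooth on the closed interval and vanishes to infinite order at its ends. For trigonometric polynomials $f,f'\in H$, strong continuity and (4.2) give
\[
\langle S(t_\infty,-t_\infty)f,f'\rangle=\lim_n\,\langle S(t_n,-t_n)f,f'\rangle=0 .
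\]
Hence $S(t_\infty,-t_\infty)=0$ on $H$. For smooth $\varphi$, the smooth function $x\mapsto E\varphi(X_{-t_\infty,t_\infty}(x))$ is therefore identically equal to $\int\varphi\,dx$. Pairing it with $\psi$ gives (1.3). \bx

We turn to the hypoelliptic example. Let
\[
v(t)=(\cos t,\sin t),\qquad\rho(t)=\varepsilon\,e^{-1/(1-t^2)}\quad(|t|<1),
\]
and let $\rho(t)=0$ for $|t|\ge1$. Let $B^0$ and $B$ be independent Brownian motions of dimensions one and two.

\begin{Theorem}
For small $\varepsilon>0$ and large $\lambda$ there is a divergence free $b\in C^\infty([-1,1]\times\T^2)$, vanishing to infinite order at $t=\pm1$, such that the solution of
\begin{equation}
dX_t=\sqrt{2\lambda}\,\big(v(t)\,dB^0_t+\rho(t)\,dB_t\big)+b(t,X_t)\,dt,\qquad X_{-1}=x,
\end{equation}
is uniformly distributed at time $1$ for every $x\in\T^2$. The noise vector fields and their first brackets with $\partial_t+b\cdot\nabla$ span $\R^2$ at every point of $[-1,1]\times\T^2$.
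\end{Theorem}

{\bf Proof:} For $|t|<1$ the noise fields themselves span $\R^2$. At $t=\pm1$ the bracket of $v\cdot\nabla$ with $\partial_t+b\cdot\nabla$ is $\pm v'\cdot\nabla$, and $v,v'$ are independent. So it suffices to show that $a=vv^t+\rho^2{\rm Id}$ is admissible.

Take $t_n=1-1/(n+1)$ and $K_n=2^n$ for $n\ge1$. Fix $n$ and put
\[
K=K_n,\quad \tau=t_n-t_{n-1}=\frac1{n(n+1)},\quad\tau'=10^{-6}\tau^2,\quad w=\frac{\tau K}{64},\quad M_n=\frac{1280K}\tau .
\]
On $[t_{n-1},t_n]$ we have $\varepsilon e^{-n-1}\le\rho\le\varepsilon e^{-n/2}$. We choose $\varepsilon$ so small that $\rho\le\tau'$ there, for all $n$. We can then take $\mu_n\ge1/\tau'$ with $\log\mu_n\le cn$.

Let $I_1$ and $I_2$ be the first and last subintervals of $[t_{n-1},t_n]$ of length $\tau'$. Put $v_1=v(t_{n-1})$ and $v_2=v(t_n)$. For $t\in I_i$ and $|k|\le M_n$,
\begin{equation}
\big|\,(k\cdot a(t)k)^{1/2}-|v_i\cdot k|\,\big|\le2\tau'M_n\le w .
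\end{equation}
The angle between $v_1$ and $v_2$ is $\tau$. So every $k\in\Lambda_K\setminus\Lambda_{K_{n-1}}$ satisfies
\[
\max_i|v_i\cdot k|\ge|k|\sin(\tau/2)\ge8w .
\]
Take $Z_1=\Lambda_{K_{n-1}}\cup\{k\in\Lambda_K:|v_1\cdot k|\ge8w\}$ and $Z_2=\Lambda_K$. Let $W_i$ be the set of nonzero lattice points in the rectangle
\[
|v_i\cdot k|\le w,\qquad|v_i\wedge k|\le M_n/2 ,
\]
which has area $40K^2$. By van der Corput's form of Minkowski's theorem \cite[Chapter III]{C}, a symmetric convex planar set of area greater than $4m$ contains at least $m$ pairs $\pm k$ of nonzero lattice points. Hence $|W_i|\ge18K^2\ge2|\Lambda_K|$.

By (4.4), $Q_{I_i}[k]\le4\tau'w^2$ on $W_i$, and $Q_{I_i}[k]\ge49\tau'w^2$ on $Z_i\setminus Z_{i-1}$. So $Z_0\to Z_1$ and $Z_1\to Z_2$ are creations, with $G_n=45\tau'w^2$. The same argument applies to $a(-\,\cdot)$. Finally $r_n=2$ and $\Sigma_n\le cn^2$, so $G_n/(nM_n\Sigma_n)$ is bounded below by a constant multiple of $2^nn^{-13}$. This gives (iv). \bx

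In the uniformly nondegenerate case the anisotropy has to tend to zero at the ends of the interval, and zeros can no longer be created where they are needed. Instead we create them at higher frequencies and carry them inwards in many small steps.

\begin{Theorem}
Let $\omega$ be a modulus. The following statements are equivalent.

a) $\int_0^1ds/\omega(s)<\infty$.

b) There are a positive definite diagonal matrix $\sigma(t)$ with $\|\sigma(t)-\sigma(s)\|\le c\,\omega(|t-s|)$ on $[0,1]$, and a divergence free $b\in C^\infty([0,1]\times\T^2)$, such that $X_{0,1}(x)$ is uniformly distributed for every $x\in\T^2$.
\end{Theorem}

{\bf Proof:} That b) implies a) follows from Theorem 2.2. Assume a). We construct an even, diagonal, admissible $a\ge{\rm Id}$ with modulus $\omega$. Then b) follows from Theorem 4.1, after an affine change of time.

Let $\chi$ be as in Section 3, and let $E_i$ be the projection on the $i$th coordinate axis. A {\it window} of type $i$, length $\tau$ and strength $\eta$ is an interval $I=[s,s+\tau]$ on which
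\[
a(t)={\rm Id}+\eta\,\chi((t-s)/\tau)\,E_i ,\qquad\mbox{so that}\qquad Q_I[k]=\tau(|k|^2+\eta k_i^2).
\]
Each interval $[t_{n-1},t_n]$ will be a union of consecutive windows. Let $K_1$ be a large power of two, and $K_n=2K_{n-1}$ for $n\ge2$.

For $n=1$ we use two windows of length $1$ and strength $100K_1^4$, of types $1$ and $2$. In the first we create the zeros $k\in\Lambda_{K_1}$ with $k_1\ne0$, using $W=\{(0,m):0<|m|\le9K_1^2\}$. In the second we create the remaining ones, using the corresponding set on the other axis.

Now let $n\ge2$ and $K=K_{n-1}$. All windows have length $\tau=K^{-1/8}$ and strength $\eta=\omega(\tau)$. For $K_1$ large we have $c\tau\le\eta\le1$, and
\[
w=\lfloor\eta K/20\rfloor\ge\eta K/40 .
\]
We take $M_n=250K$ and $G_n=\tau\eta K^2/8$. For $K/2\le m<m'$ define the strips
\[
\Gamma_2[m,m')=\{k\in\Z^2:|k_1|\le K/10,\ m\le|k_2|<m'\},
\]
and define $\Gamma_1[m,m')$ by exchanging the coordinates. Let $\Gamma$ be the disjoint union of $\Gamma_1[K/2,\infty)$ and $\Gamma_2[K/2,\infty)$.

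For $m\geq K/2+w$, the odd map $(k_1,k_2)\mapsto(k_2-w\,{\rm sgn}\,k_2,\;k_1)$ sends $\Gamma_2[m,m')$ onto $\Gamma_1[m-w,m'-w)$. On $\Gamma_2[m,m')$ we have $|k_1|\le|k_2|/5$ and $w\le\eta|k_2|/10$. So in a window of type $1$ this map increases $Q_I$ by
\[
\tau\big[\eta\big((|k_2|-w)^2-k_1^2\big)-2w|k_2|+w^2\big]\ge\tau\eta k_2^2\,(0.81-0.04-0.2)\ge G_n .
\]
Thus a transfer can move a block of zeros from $\Gamma_2$ to $\Gamma_1$ and bring it inwards by $w$. In a window of type $2$ the same holds with the strips exchanged. We call this a {\it shift}. In each window below, the type is the one that shifts the current block, and all zeros that are not mentioned stay where they are.

{\it Creation.} Choose $m_1\in[20K,21K]$ congruent to $K/2$ modulo $w$. In a window of either type, pass from $Z_0=\Lambda_K$ to
\[
Z_1=(\Lambda_K\setminus\Gamma)\cup\Gamma_2[m_1,m_1+200K).
\]
This is a creation with $W=\Lambda_{10K}$. Indeed $|Z_1|+|\Lambda_{2K}|\le134K^2\le|W|$. Also $Q_I[k]\le200\tau K^2$ on $W$, and $Q_I[k]\ge400\tau K^2$ on the new block.

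{\it Approach.} Shift the block until it is $\Gamma_i[K/2,K/2+200K)$ for some $i$. This takes at most $21K/w$ windows.

{\it Delivery.} Suppose that the block is $\Gamma_i[K/2,m')$. Its front $\Gamma_i[K/2,K/2+w)$ has at least $Kw/4$ points, at which $Q_I[k]\le\frac58\tau K^2$. Transfer these zeros, in symmetric pairs, to sites of $\Lambda_{2K}\setminus(\Lambda_K\cup\Gamma)$ that are not yet zeros, discarding any surplus. At such sites $Q_I[k]\ge\tau K^2$. In the same window shift the rest of the block, which becomes $\Gamma_{3-i}[K/2,m'-w)$. Since $|\Lambda_{2K}|\le25K^2$, after at most $100K/w+1$ windows all points of $\Lambda_{2K}\setminus\Gamma$ are zeros. The block still has length at least $99K$.

{\it Retreat.} Suppose that the block is $\Gamma_i[m,m')$, and that both strips consist of zeros between $K/2$ and $m$. Initially $m=K/2$. Leave $\Gamma_i[m,m+w)$ in place, and shift the rest of the block onto $\Gamma_{3-i}[m,m'-w)$. Now both strips consist of zeros between $K/2$ and $m+w$, and the block is $\Gamma_{3-i}[m+w,m'-w)$. After at most $2K/w$ windows we have $m>2K$, and the block has lost at most $4K$ in length. All points of $\Lambda_{2K}$ are then zeros.

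This proves (ii), with $r_n\le c/\eta\le cK^{1/8}$, and (i) holds with $\mu_n=c/\tau$. The lengths $\tau=\tau_n$ form a geometric sequence. Therefore
\[
\sum_{n\ge2}(t_n-t_{n-1})\le c\sum_{n\ge2}\frac{\tau_n}{\omega(\tau_n)}\le c\int_0^1\frac{ds}{\omega(s)}<\infty ,
\]
so $t_\infty$ is finite. We extend $a$ evenly, with $a(\pm t_\infty)={\rm Id}$, and this gives (iii). Property (iv) holds because $G_n$ is at least a constant multiple of $K^{7/4}$, while $nM_n\Sigma_n\le cK^{9/8}\log^2K$.

Finally, within a window of step $n\geq 2$, concavity gives
\[
\|a(t)-a(s)\|\le c\,\omega(\tau)\,|t-s|/\tau\le c\,\omega(|t-s|).
\]
The two windows of the first step are smooth, and $a={\rm Id}$ at the ends of every window. Hence $a$ has modulus $\omega$, up to a constant, on the whole interval. \bx

{\bf Corollary:} Examples as in Theorems 4.2 and 4.3 exist on $\T^d$ for every $d\ge2$.

{\bf Proof:} Run the planar equation in the variables $(x_1,x_i)$, for $i=2,\ldots,d$, on successive time intervals, and let the other coordinates be independent Brownian motions. The solution operator of each run is the average over $(x_1,x_i)$, composed with a Fourier multiplier. The product of these operators is the average over $\T^d$.

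In the case of Theorem 4.3, choose the variances so that $a$ is the same multiple of the identity at all junctions. In the case of Theorem 4.2, separate the runs by gaps without drift, and give each run its own Brownian motions. Multiply its noise by a smooth function of time that equals one during that run and zero during the others. Choose these functions to have no common zero. Then the bracket condition persists, and the gaps contribute only Fourier multipliers. \bx

We now pass to time homogeneous equations. Making time a deterministic coordinate would destroy hypoellipticity, so we use a random clock. Let
\[
L_s=\lambda\big((v(s)\cdot\nabla_x)^2+\rho(s)^2\Delta_x\big)+b(s,x)\cdot\nabla_x
\]
be the generator of (4.3). Extend $\rho$ and $b$ by zero to $[-\pi,\pi]$, and then periodically. On $\T^4$, with coordinates $(y,s,x)\in\T\times\T\times\T^2$, put
\[
L=\partial_y^2+\beta(y)\,(\partial_s+L_s),\qquad\beta(y)=2+\sin y .
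\]

\begin{Theorem}
The operator $L$ has smooth coefficients, preserves Lebesgue measure, and satisfies the parabolic H\"ormander condition. Let $(T_t)$ be its semigroup, and let $t\ge2\pi+2$.

a) The transition probability from $(y,s,x)$ at time $t$ does not depend on $x$.

b) $T_tf=0$ for every $f\in L^2(\T^4)$ whose average over $x$ vanishes.

c) Every generalised eigenfunction of $L$ is independent of $x$. In particular, the generalised eigenfunctions are not complete in $L^2(\T^4)$.
\end{Theorem}

{\bf Proof:} We have $L=V_0+\sum_{i=1}^4V_i^2$, with the divergence free fields
\[
V_0=\beta(\partial_s+b\cdot\nabla_x),\quad V_1=\partial_y,\quad V_2=\sqrt{\lambda\beta}\;v\cdot\nabla_x,\quad V_{2+i}=\sqrt{\lambda\beta}\,\rho\,\partial_{x_i}.
\]
The brackets $[V_1,V_0]$ and $[V_1,[V_1,V_0]]$ are the multiples of $\partial_s+b\cdot\nabla_x$ by $\beta'$ and $\beta''$, which have no common zero. Where $\rho>0$, the fields $V_3,V_4$ span the $x$ directions. Elsewhere $\nabla_xb=0$, and these directions are spanned by $V_2$ and $[V_0,V_2]=\sqrt\lambda\,\beta^{3/2}v'\cdot\nabla_x$. This is the parabolic H\"ormander condition.

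Let $y_t$ be the Brownian motion with generator $\partial_y^2$ started at $y$, and put $s_t=s+\int_0^t\beta(y_r)\,dr$. Let $\xi$ be an independent diffusion with generator $L_s$, started from $x$ at time $s$. Then $(y_t,s_t,\xi_{s_t})$ is the diffusion generated by $L$. Since $\beta\ge1$, the interval $[s,s_t]$ contains a translate of $[-1,1]$ by a multiple of $2\pi$. By Theorem 4.2, and because the uniform law is preserved afterwards, $\xi_{s_t}$ is uniformly distributed given the path of $y$. Hence
\[
T_tf(y,s,x)=E\int_{\T^2}f(y_t,s_t,x')\,dx' .
\]
This proves a) and b).

Suppose that $(L-z)^nf=0$. Then $f$ is smooth, by H\"ormander's theorem \cite{H}. On the finite dimensional space spanned by the functions $(L-z)^if$, the operator $T_t$ is the exponential of $tL$, and so it is invertible. Thus $f$ lies in the range of $T_t$, and c) follows from a). \bx

We end with the setting of \cite{RT}, where the coefficients are smooth functions on $\R^d$ and $S_t\psi=EY_t(\psi)$ is defined for distributions $\psi$ of compact support.

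\begin{Proposition}
There are a stochastic differential equation on $\R^3$, with smooth, compactly supported, time independent coefficients, and an embedded torus $\Sigma\subset\R^3$, such that $S_t\delta_p=S_t\delta_{p'}$ for all $p,p'\in\Sigma$ and all $t\ge2$.
\end{Proposition}

{\bf Proof:} Identify an open subset of $\R^3$ with $(-2,2)\times\T^2$. Let $\gamma\in C_c^\infty(-2,2)$ equal one on $[-1,1]$. The operator $\gamma(s)^2(\partial_s+L_s)$ is a sum of squares of smooth compactly supported vector fields, plus one more such field. It is therefore the generator of an equation of the required kind. Let $\Sigma=\{s=-1\}$. By Theorem 4.2, from any point of $\Sigma$ the law at time $2$ is the uniform law on $\{s=1\}$. The Markov property gives the result for $t\ge2$. \bx

{\bf Remark:} The examples of Theorem 4.4 and Proposition 4.5 forget only part of the starting point. We do not know whether (1.3) can hold for a time homogeneous equation with smooth coefficients. Nor do we know whether one can take $\varepsilon=0$ in Theorem 4.2, since our frequency bounds use the nondegeneracy of $a$ in the open time interval.

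\end{document}
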